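\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\pt}{\partial}
\newcommand{\N}{\nabla}
\newcommand{\sg}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Compressible Navier--Stokes equations on the half-space]
{Global well-posedness for the compressible Navier--Stokes equations
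in critical spaces on the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS Subject Classification: primary 35Q30, secondary 76N10, 42B25.
Keywords: compressible viscous fluid, no-slip condition, critical Besov
spaces, maximal $L^1$-regularity, boundary potential.}

\begin{abstract}
The barotropic compressible Navier--Stokes system is considered in the
half-space of dimension two or three under the no-slip condition. A unique
global solution is obtained for data that are small in the scaling critical
Besov spaces of Danchin's theorem for the whole space. The result holds for
a larger class, which contains large oscillating velocities, and it needs no
compatibility condition. The time global $L^1$-estimate of the whole space
theory is shown to be false in the half-space. It is replaced by a square
summable sequence of $L^1$-estimates on unit time intervals. The damping of
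the density up to the wall is derived from the almost orthogonality between
a boundary potential and the Littlewood--Paley decomposition.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper deals with the global solvability, at the critical regularity, of
the equations of a barotropic viscous fluid in the half-space
$\R^n_+=\{x=(x',x_n);\ x_n>0\}$:
\begin{equation}\label{CNS}
\left\{
\begin{aligned}
&\pt_t\rho+\dv(\rho u)=0, &&t>0,\ x\in\R^n_+,\\
&\pt_t(\rho u)+\dv(\rho u\otimes u)-Lu+\N P(\rho)=0, &&t>0,\ x\in\R^n_+,\\
&u|_{x_n=0}=0,\qquad (\rho,u)|_{t=0}=(1+a_0,u_0).
\end{aligned}\right.
\end{equation}
Here $\rho>0$ is the density, $u$ is the velocity, and
$L=\mu\Delta+\mu'\N\dv$ has constant coefficients with $\mu>0$ and
$\nu\equiv\mu+\mu'>0$. The pressure $P$ is smooth with $P'(1)>0$, and we
normalize $P'(1)=1$. We write $a=\rho-1$, $U=(a,u)$ and $U_0=(a_0,u_0)$.
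Up to a constant factor in $P$, the system is invariant under
$(\rho,u)\mapsto(\rho,\lambda u)(\lambda^2t,\lambda x)$. Norms with this
invariance are called critical.

\subsection{Global well-posedness}
We start from the known result for the whole space.

\begin{prop}[The Cauchy problem \cite{D00}]\label{prop;D}
Let $n\ge2$. If the quantity
\[
\|a_0\|_{\dot B^{n/2-1}_{2,1}\cap\dot B^{n/2}_{2,1}}
+\|u_0\|_{\dot B^{n/2-1}_{2,1}}
\]
is small, then the system in $\R^n$ has a global solution, and
$\int_0^\infty\|\N^2u\|_{\dot B^{n/2-1}_{2,1}}dt$ is bounded by a constant
multiple of this quantity. In particular, so is
$\int_0^\infty\|\N u\|_{L^\infty}dt$.
\end{prop}

This theorem of Danchin was extended to $L^p$-type spaces by
Charve--Danchin \cite{CD}, Chen--Miao--Zhang \cite{CMZ} and Haspot
\cite{Ha}, and more recently by Guo--Song--Yang \cite{GSY}.
Danchin--Tolksdorf \cite{DT} proved its counterpart in bounded domains,
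where the linearized flow decays exponentially. They point out that it is
unclear whether the frequency splitting of \cite{D00} can be adapted to
domains, and that unbounded domains are expected to be harder because of the
low frequencies.

In the half-space, global strong solutions were constructed by
Matsumura--Nishida \cite{MN} for small $H^3$-data with compatibility
conditions, and their decay was studied by Kagei--Kobayashi \cite{KK}.
Perepelitsa \cite{Pe} obtained global weak solutions with H\"older continuous
density under a restriction on the viscosities. For a smallness condition of
another kind, see Xu--Zhong \cite{XZ}. In critical Besov spaces,
Kuo--Shibata \cite{KS} proved local well-posedness (see also \cite{COS}).
To our knowledge, global existence in these spaces has remained open. We
prove it here in the physical dimensions $n=2,3$.

\medskip\noindent
{\it Definition} (The function spaces). Throughout the paper,
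\begin{equation}\label{exp}
n=2,\ 2<p<4\quad\text{or}\quad n=3,\ p=4;\qquad
\sg=\frac np\in\Big(\frac12,1\Big),\qquad s=\frac n2-1 .
\end{equation}
Besov spaces on $\R^n_+$ are defined by restriction from $\R^n$. We write
$B^r=B^r_{p,1}(\R^n_+)$ for the inhomogeneous space and set
\[
X=B^\sg\times (B^{\sg-1})^n,\qquad
E=L^2\big(\R_{+,x_n};\dot H^s(\R^{n-1}_{x'})\big).
\]
Thus $E=L^2(\R^2_+)$ for $n=2$. For $n=3$ we regard $\dot H^{1/2}(\R^2)$ as a
subspace of $L^4(\R^2)$. The norm of $E$ is critical for the velocity. Let
$X_T$ be the set of all $U=(a,u)\in C([0,T];X)$ with
$u\in L^1(0,T;B^{\sg+1})$ and $u|_{x_n=0}=0$, normed by
\[
\|U\|_{X_T}=\|U\|_{L^\infty(0,T;X)}+\|u\|_{L^1(0,T;B^{\sg+1})}.
\]

\begin{thm}[Global well-posedness]\label{thm;main}
Assume \eqref{exp}. There are constants $c_0,C>0$, depending only on
$n,p,\mu,\mu'$ and $P$, with the following property. If
\begin{equation}\label{small}
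\delta_0\equiv\|U_0\|_X+\|a_0\|_E+\|u_0\|_{E+H^{-1}(\R^n_+)}\le c_0,
\end{equation}
then \eqref{CNS} has a unique global solution with $U\in X_T$ for every
$T<\infty$. It satisfies $\frac12\le\rho\le\frac32$,
\begin{equation}\label{est1}
\sup_{t\ge0}\|U(t)\|_X
+\Big(\sum_{k=0}^\infty\|\N u\|^2_{L^1(k,k+1;B^\sg)}\Big)^{1/2}\le C\delta_0,
\end{equation}
and $\|U(t)\|_X\to0$ as $t\to\infty$. Moreover $U=U^\lo+U^\hi$ with
\begin{equation}\label{est2}
\|U^\lo\|_{L^\infty(\R_+;E)}+\|\N U^\lo\|_{L^2(\R_+;E)}
+\|U^\hi\|_{L^2(\R_+;B^\sg)}\le C\delta_0 .
\end{equation}
\end{thm}

The hypothesis \eqref{small} is weaker than that of
Proposition \ref{prop;D}.

\begin{cor}[Danchin's class on the half-space]\label{cor;main}
Let $n=2$ or $3$. The conclusions of Theorem \ref{thm;main} hold whenever
\[
\|a_0\|_{\dot B^{n/2-1}_{2,1}(\R^n_+)}+\|a_0\|_{\dot B^{n/2}_{2,1}(\R^n_+)}
+\|u_0\|_{\dot B^{n/2-1}_{2,1}(\R^n_+)}
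\]
is sufficiently small.
\end{cor}

\noindent{\bf Remarks.}
(i) No condition is imposed on the boundary values of the data or on the
ratio of the viscosities. For $n=3$ the energy may be infinite.

(ii) Data in $B^{n/q}_{q,1}\times B^{n/q-1}_{q,1}$ with $q<p$ belong to $X$
by embedding. The condition \eqref{small} also allows the large velocities
$u_0=\ep^{-\alpha}\sin(x_1/\ep)\varphi(x)$, where
$\varphi\in C_0^\infty(\R^n_+)^n$, $0<\alpha<1-\sg$ and $\ep$ is small.

\subsection{Failure of the time global $L^1$-estimate}
In \eqref{est1} the $L^1$-norms in time are only square summable. The next
theorem shows that the estimates of Proposition \ref{prop;D} cannot be
retained.

\begin{thm}[No time global maximal $L^1$-regularity]\label{thm;fail}
Let $n=2$ or $3$. There are no constants $c,C>0$ such that all solutions in
Corollary \ref{cor;main} with $a_0=0$ and
$\|u_0\|_{\dot B^s_{2,1}(\R^n_+)}\le c$ satisfy
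\begin{equation}\label{false1}
\int_0^\infty\|\N^2u\|_E\,dt\le C\|u_0\|_{\dot B^s_{2,1}(\R^n_+)} .
\end{equation}
For $n=2$ the same is true of the estimate
\begin{equation}\label{false2}
\int_0^\infty\|\N u\|_{L^\infty}\,dt\le C\|u_0\|_{\dot B^0_{2,1}(\R^2_+)} .
\end{equation}
Both estimates already fail for the linearized system.
\end{thm}

Since $\dot B^s_{2,1}(\R^n_+)\subset E$, the estimate \eqref{false1} is
weaker than the one in Proposition \ref{prop;D}.

Section 2 gives the reduction and an outline of the proof. Section 3 treats
the boundary potential. High and low frequencies are estimated in Sections 4
and 5. Theorem \ref{thm;main} is proved in Section 6 and
Theorem \ref{thm;fail} in Section 7.

Norms are taken over $\R^n_+$ unless another set is indicated. We write
$\|\cdot\|_q$ for the $L^q$-norm, $q'$ for the conjugate exponent and
$\la\cdot,\cdot\ra$ for the integral pairing. The Fourier transform in $x'$
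is $\widehat f(\xi',x_n)$, and $\ka=|\xi'|$. The {\it tangential spectrum} of
$f$ is the $\xi'$-support of $\widehat f$. We denote by $\cS_0$ the
restrictions to $\R^n_+$ of the Schwartz functions whose tangential spectrum
is a compact subset of $\R^{n-1}\setminus\{0\}$.

\section{Reduction and outline of the proof}

\subsection{The linearized system}
Let $\cA U=(\dv u,\,\N a-Lu)$ and consider
\begin{equation}\label{LS}
\pt_tU+\cA U=R,\qquad u|_{x_n=0}=0,\qquad U(0)=U_0 .
\end{equation}
Kuo--Shibata proved that $-\cA$, with the domain
$B^\sg\times\{u\in (B^{\sg+1})^n;\ u|_{x_n=0}=0\}$, generates an analytic
$C_0$-semigroup on $X$. They also proved that
$\int_0^\infty e^{-\gamma t}\|\pt_te^{-t\cA}U_0\|_Xdt\le C\|U_0\|_X$ for some
$\gamma>0$. By Duhamel's formula this gives the following.

\begin{prop}[Time local maximal $L^1$-regularity \cite{KS}]\label{prop;KS}
Let $T<\infty$, $U_0\in X$ and $R\in L^1(0,T;X)$. Then \eqref{LS} has a
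unique solution $U\in X_T$, and
\[
\|U\|_{X_T}\le C_T\big(\|U_0\|_X+\|R\|_{L^1(0,T;X)}\big),
\]
where $C_T$ is nondecreasing in $T$.
\end{prop}

The passage to infinite time has three steps.

First, we show that the linear flow contracts the norm of $X$ up to a term of
lower order. In $\R^n$ this is done with the effective flux or the effective
velocity \cite{Ho,Ha}. At a no-slip wall a boundary potential of the same
order as the main term appears (cf.\ \cite{Pe}). We treat it by the idea of
Ogawa--Shimizu \cite{OS}: each dyadic piece of a boundary potential is almost
orthogonal to the Littlewood--Paley decomposition, and this yields bounds in
Besov spaces with summation index one.

Second, we transfer the contraction to \eqref{CNS} on an interval of fixed
length. We use Lagrangian coordinates as in \cite{D14,DT,KS}, and we restart
them on each interval. The iteration, which resembles that of a
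Lasota--Yorke inequality \cite{LY}, bounds the high frequencies by the
dissipation of the low frequencies.

Third, we estimate the low frequencies in $E$. This critical norm involves
only tangential derivatives, which respect the boundary condition. For
incompressible flows in $\R^3$, anisotropic critical spaces of this type were
used by Iftimie \cite{If}.

\subsection{Besov spaces on the half-space}
We use the following standard facts (see \cite{BCD,Tr}). Extension by zero is
bounded from $B^r$ to $B^r_{p,1}(\R^n)$ for $-1+1/p<r<1/p$, and in particular
for $r=\sg-1$. For $r=\sg-1$ and $r=\sg$,
\begin{equation}\label{prod}
\|f\|_{B^{r+1}}\simeq\|f\|_{B^r}+\|\N f\|_{B^r},\qquad
\|fg\|_{B^r}\le C\|f\|_{B^\sg}\|g\|_{B^r}.
\end{equation}
We have $B^\sg=(L^p,W^{1,p})_{\sg,1}\subset L^\infty$ and
$L^p\subset B^{\sg-1}$. Smooth functions vanishing at the origin act on
$B^\sg$ as locally Lipschitz maps. The class $\cS_0$ is dense in $L^p$ and in
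every $B^r$. Its elements with zero trace are dense in
$\{f\in B^{\sg+1};\ f|_{x_n=0}=0\}$.

For an interval $I$ we set
\[
\|U\|_{Y(I)}=\|U\|_{L^\infty(I;X)}+\|U\|_{L^2(I;B^\sg)}+\|U\|_{L^4(I;L^4)}.
\]
Since $p\le4$, we have $B^{\sg-1/2}\subset L^4$, and interpolation gives
\begin{equation}\label{interp}
\|U\|_{Y(0,T)}\le C_T\|U\|_{X_T}.
\end{equation}

\begin{lem}\label{lem;H-1}
We have $\|fg\|_{H^{-1}}\le C\|f\|_{B^\sg}\|g\|_{B^{\sg-1}}$.
\end{lem}

\begin{proof}
It suffices to argue in $\R^n$. Let $1/q=1-2/p$, so that $2\le q<\infty$ and
$1/p'=1/p+1/q$. Then $H^1\subset B^{1-\sg}_{q,\infty}$ and
$B^\sg_{p,1}\subset B^{1-\sg}_{p,\infty}$. H\"older's inequality for first
differences gives
$\|f\varphi\|_{B^{1-\sg}_{p',\infty}}\le C\|f\|_{B^\sg_{p,1}}\|\varphi\|_{H^1}$.
The claim follows because $B^{1-\sg}_{p',\infty}$ is the dual of
$B^{\sg-1}_{p,1}$.
\end{proof}

\begin{lem}\label{lem;comp}
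There is $c_*>0$ such that if $\|\psi\|_{B^{\sg+1}}\le c_*$ and
$\psi|_{x_n=0}=0$, then $\Phi=\id+\psi$ is a bi-Lipschitz map of $\R^n_+$ onto
itself. For $\Xi=\Phi$ and $\Xi=\Phi^{-1}$,
\begin{gather}
\|f\circ\Xi\|_{B^r}\le C\|f\|_{B^r}\quad(r=\sg-1,\sg,\sg+1),\qquad
\|f\circ\Xi-f\|_{W^{1,p}}\le C\|\N f\|_p,\label{comp1}\\
\|f\circ\Xi-f\|_p\le C\|\psi\|_\infty\|\N f\|_p,\qquad
\|f\circ\Xi-f\|_p\le C\|\psi\|_\infty^\sg\|f\|_{B^\sg}.\label{comp2}
\end{gather}
For $r=\sg-1,\sg$, the element $f\circ\Xi\in B^r$ depends continuously on
$(f,\psi)$.
\end{lem}

\begin{proof}
Choose $c_*$ so that $\psi$, extended by zero, has Lipschitz constant at most
$1/4$. Then $\Phi$ is a bi-Lipschitz map of $\R^n$ fixing the lower
half-space. The maps $\id+\tau(\Xi-\id)$, $0\le\tau\le1$, are uniformly
bi-Lipschitz. Integration in $\tau$ gives the first inequality in
\eqref{comp2}, and hence the last one in \eqref{comp1}.

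Interpolation between $L^p$ and $W^{1,p}$ gives the second inequality in
\eqref{comp2} and the case $r=\sg$. In particular $(D\Xi)^{\pm1}-I$ is bounded
in $B^\sg$. The chain rule and \eqref{prod} now give the case $r=\sg+1$. For
$r=\sg-1$, write $f=f_0+\sum_i\pt_if_i$ with
$\|f_i\|_{B^\sg}\le C\|f\|_{B^{\sg-1}}$. Then apply \eqref{prod} to
$(\N f_i)\circ\Xi=(D\Xi)^{-\top}\N(f_i\circ\Xi)$. Continuity holds for
$f\in\cS_0$ by interpolation, and in general by density.
\end{proof}

\subsection{A low frequency cut-off}
Fix real functions $\chi\in\cS(\R^{n-1})$ and $\vartheta\in C_0^\infty(1,2)$
of integral one, with $\widehat\chi$ supported in the unit ball. For
$\Lambda\ge1$ define
\[
Jf(x)=\int_{\R^n_+}\chi(y')\vartheta(y_n)f(x+y/\Lambda)\,dy,\qquad x\in\R^n_+ .
\]
The operator $J$ uses only the values of $f$ in $\R^n_+$ and commutes with all
derivatives. The tangential spectrum of $Jf$ lies in $\{\ka\le\Lambda\}$.
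Since $J$ is an average of translations, it is bounded on $L^q$ and $B^r$
uniformly in $\Lambda$, and
\begin{equation}\label{J}
\|f-Jf\|_p\le C\Lambda^{-1}\|\N f\|_p,\qquad
\|f-Jf\|_p\le C\Lambda^{-\sg}\|f\|_{B^\sg}.
\end{equation}
Each $\pt^\alpha J$ maps $B^{\sg-1}$ to $L^p$ and $E+H^{-1}$ to $E$, with a
norm depending on $\Lambda$.

For a solution $U$ we set $U^\lo=JU$, $U^\hi=U-JU$ and
\[
h(t)=\|U^\hi(t)\|_X,\qquad
\ell(t)=\|\N U^\lo(t)\|_{W^{1,p}}+\|e^{-x_n}u^\lo(t)\|_p .
\]
These functions are continuous. The last term is needed because $u^\lo$ does
not vanish on the boundary.

\section{The boundary potential}

\subsection{Almost orthogonality}
For $f\in\cS_0$ put
$\Gamma[f](\xi')=\int_0^\infty e^{-\ka y}\widehat f(\xi',y)\,dy$. For a vector
field $w\in\cS_0^n$ define
\begin{align*}
\cQ w&=\N q, &&\text{where }q\in\cS_0,\quad \Delta q=\dv w,\quad q|_{x_n=0}=0,\\
\cP w&=\N\pi, &&\text{where }\widehat\pi=-2e^{-\ka x_n}\Gamma[w_n].
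\end{align*}
Then
\[
\cP w(\cdot,x_n)=\int_0^\infty\Psi(\cdot,x_n+y)\underset{(x')}{*}w_n(\cdot,y)\,dy,
\]
where the boundary potential $\Psi(\cdot,\eta)$ is the kernel of the
multiplier $2(-i\xi',\ka)e^{-\ka\eta}$.

Insert a dyadic partition of unity in $\xi'$ whose $j$-th member is supported
in $2^{j-1}<\ka<2^{j+1}$. This gives $\Psi=\sum_{j\in\mathbb Z}\Psi_j$ and
$\cP=\sum_j\cP_j$. We rescale $\xi'$ by $2^j$ and integrate by parts $n$
times. The resulting powers of $2^j\eta$ are absorbed by the exponential, so
\begin{equation}\label{kernel}
\|\pt_\eta^l\Psi_j(\cdot,\eta)\|_{L^1(\R^{n-1})}
\le C2^{(1+l)j}e^{-2^{j-2}\eta},\qquad l=0,1 .
\end{equation}

\begin{lem}[Almost orthogonality]\label{lem;orth}
Let $w\in L^p(\R^n)^n$ have its full Fourier transform supported in
$2^{k-1}\le|\xi|\le2^{k+1}$. Then $\cP_jw=0$ for $j>k+1$, and
\[
\|\cP_jw\|_p\le C2^{-(k-j)/p'}\|w\|_{L^p(\R^n)}\qquad(j\le k+1).
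\]
\end{lem}

\begin{proof}
The first claim follows from the supports. By \eqref{kernel} and the
inequalities of Young and H\"older, the operators $\cP_j$ are uniformly
bounded on $L^p$. This settles the case $j\ge k-4$.

Let $j<k-4$. Only frequencies with $2^{k-2}\le|\xi_n|\le2^{k+1}$ contribute.
Take $\phi\in C_0^\infty(\R\setminus\{0\})$ equal to one on
$\frac14\le|\xi_n|\le2$, and let $z$ be the image of $w_n$ under the
multiplier $\phi(2^{-k}\xi_n)/(i\xi_n)$. Young's inequality in $x_n$ gives
\[
\|z\|_p\le C2^{-k}\|w\|_{L^p(\R^n)},\qquad
\|z(\cdot,0)\|_{L^p(\R^{n-1})}\le C2^{-k/p'}\|w\|_{L^p(\R^n)} .
\]
In $\cP_jw$ we may replace $w_n$ by $\pt_nz$. Integration by parts yields
\[
\cP_jw(\cdot,x_n)=-\Psi_j(\cdot,x_n)\underset{(x')}{*}z(\cdot,0)
-\int_0^\infty\pt_\eta\Psi_j(\cdot,x_n+y)\underset{(x')}{*}z(\cdot,y)\,dy .
\]
By \eqref{kernel}, its $L^p$-norm is at most
$C(2^{(j-k)/p'}+2^{j-k})\|w\|_{L^p(\R^n)}$.
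\end{proof}

\begin{prop}\label{prop;bdd}
The operators $\cP$ and $\cQ$ extend boundedly to $B^r$ for $-1+1/p<r<0$.
\end{prop}

\begin{proof}
To obtain $\cQ w$, extend $w'$ oddly and $w_n$ evenly, apply
$\N\Delta^{-1}\dv$ in $\R^n$, and restrict. Each step is bounded in this
range of $r$.

Summing \eqref{kernel} gives $\sum_j\|\Psi_j(\cdot,\eta)\|_{L^1}\le C/\eta$.
Hence $\cP$ is bounded on $L^p$ by Hilbert's integral inequality. Let
$w\in L^p$, and let $\sum_{k\ge0}w^{(k)}$ be the inhomogeneous
Littlewood--Paley decomposition of its zero extension. The term $k=0$ is
controlled by the $L^p$-bound.

Let $k\ge1$. The zero extension of $\cP_jw^{(k)}$ has spectrum in
$|\xi|\ge2^{j-1}$. Since $r<0$, it follows that
$\|\cP_jw^{(k)}\|_{B^r}\le C2^{rj}\|\cP_jw^{(k)}\|_p$. Since $r+1/p'>0$,
Lemma \ref{lem;orth} gives
\[
\|\cP w^{(k)}\|_{B^r}
\le C\sum_{j\le k+1}2^{rj}2^{-(k-j)/p'}\|w^{(k)}\|_{L^p(\R^n)}
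\le C2^{rk}\|w^{(k)}\|_{L^p(\R^n)} .
\]
It remains to sum over $k$.
\end{proof}

\subsection{Damping of the density}
Define a bounded operator on $(B^{\sg-1})^n$ by
\[
\cT=\frac1\nu\cQ+\frac1{\nu+\mu}\,\cP\Big(I-\frac{\mu'}\nu\cQ\Big).
\]

\begin{lem}\label{lem;T}
If $u\in (B^{\sg+1})^n$ and $u|_{x_n=0}=0$, then $\N\dv u=\cT Lu$.
\end{lem}

\begin{proof}
By density we may take $u\in\cS_0^n$. Put $w=Lu$, $d=\dv u$ and $\cQ w=\N q$.
Since $\nu\Delta d=\dv w$, we have
$\widehat d=\nu^{-1}\widehat q+\gamma e^{-\ka x_n}$. The boundary condition
gives $\gamma=\widehat d|_{x_n=0}=\pt_n\widehat u_n|_{x_n=0}$. Integrating by
parts, we find
\[
\Gamma[\Delta u_n]=-\gamma,\qquad
\Gamma[\pt_nd]=\frac1\nu\Gamma[\pt_nq]-\frac\gamma2 .
\]
Hence $\Gamma[w_n]=-\frac{\nu+\mu}2\gamma+\frac{\mu'}\nu\Gamma[\pt_nq]$.
Solving for $\gamma$ proves the identity.
\end{proof}

\begin{prop}[Contraction up to lower order]\label{prop;damp}
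There are $c,C>0$ independent of $T\ge1$ such that the solution of \eqref{LS}
satisfies
\[
\|U(T)\|_X\le Ce^{-cT}\|U_0\|_X+C\int_0^T\|U\|_p\,dt+C_T\|R\|_{L^1(0,T;X)} .
\]
\end{prop}

\begin{proof}
By linearity and Proposition \ref{prop;KS} we may assume $R=0$. Set
$Z=\N a+\cT u$. Lemma \ref{lem;T} gives $\pt_t\N a=-\cT(\pt_tu+\N a)$, that is,
\begin{equation}\label{Z}
\pt_tZ+\cT Z=\cT^2u\qquad\text{in }L^1(0,T;B^{\sg-1}).
\end{equation}

From the definitions, $\cQ^2=\cQ$ and $\cQ\cP=0$, and $\cP$ fixes the gradient
of every harmonic function in $\cS_0$. Therefore
$\cP(I-\cQ)w=(I-\cQ)w$ for all $w\in\N\cS_0$. By density this holds on
$\N B^\sg$ and on the range of $\cT$, and hence for $w=Z$. With $Z_1=\cQ Z$
and $Z_2=Z-Z_1$, the equation \eqref{Z} becomes
\[
\pt_tZ_1+\frac1\nu Z_1=\cQ\cT^2u,\qquad
\pt_tZ_2+\frac1{\nu+\mu}Z_2=(I-\cQ)\cT^2u-\frac{\mu}{\nu(\nu+\mu)}\cP Z_1 .
\]
We solve these equations in turn. With $c=1/(\nu+\mu)$,
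Proposition \ref{prop;bdd} yields
\[
\|Z(t)\|_{B^{\sg-1}}\le Ce^{-ct}\|U_0\|_X+C\int_0^t\|u\|_p\,d\tau .
\]
For $T-1\le t\le T$, Proposition \ref{prop;KS} and \eqref{prod} give
\[
\|U(T)\|_X\le C\|U(t)\|_X\le C\big(\|Z(t)\|_{B^{\sg-1}}+\|U(t)\|_p\big).
\]
Integration over $t\in[T-1,T]$ finishes the proof.
\end{proof}

\section{The high frequency estimate}

\subsection{The problem on a finite interval}
For $\bar U=(\bar a,\bar u)$ small in $X_T$, put
\[
\Phi(t)=\id+\int_0^t\bar u\,d\tau,\qquad \N_\Phi=(D\Phi)^{-\top}\N .
\]
Let $\dv_\Phi$ and $L_\Phi$ be the operators $\dv$ and $L$ with $\N_\Phi$ in
place of $\N$. For $\bar U=U\circ\Phi$, the system \eqref{CNS} reads
\begin{equation}\label{Lag}
\pt_t\bar U+\cA\bar U=N(\bar U),\qquad \bar u|_{x_n=0}=0,\qquad\bar U(0)=U_0,
\end{equation}
where $N=(N_1,N_2)$ is given by
\[
N_1=\dv\bar u-(1+\bar a)\dv_\Phi\bar u,\qquad
N_2=\frac{L_\Phi\bar u-P'(1+\bar a)\N_\Phi\bar a}{1+\bar a}-L\bar u+\N\bar a .
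\]
In either formulation the unknown lies in $L^2(0,T;B^\sg)$ and its time
derivative lies in $L^1(0,T;B^{\sg-1})$. For the density the latter lies even
in $L^2(0,T;B^{\sg-1})$. The product and chain rules used in passing between
the two systems are therefore justified by mollification, \eqref{prod} and
Lemma \ref{lem;comp}.

\begin{lem}\label{lem;local}
For each $T\ge1$ there is $\delta(T)\in(0,1)$ such that, if
$\delta\equiv\|U_0\|_X\le\delta(T)$, then \eqref{Lag} has a solution $\bar U$
and $U=\bar U\circ\Phi^{-1}$ solves \eqref{CNS}. They satisfy
\[
\|\bar U\|_{X_T}+\|U\|_{X_T}\le C_T\delta,\qquad
\|\Phi(t)-\id\|_{B^{\sg+1}}\le c_*,\qquad |a|\le\tfrac12,
\]
and
\begin{equation}\label{N}
\|N(\bar U)\|_{L^1(0,T;X)}\le C_T\delta
\int_0^T\big(\|\N\bar a\|_{B^{\sg-1}}+\|\N\bar u\|_{B^\sg}\big)dt .
\end{equation}
For every $T'\le T$, $U$ is the only solution of \eqref{CNS} in $X_{T'}$.
\end{lem}

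\begin{proof}
Let $\omega,\tilde\omega$ denote smooth functions of $(\bar a,D\Phi-I)$
vanishing at the origin. Their norms in $L^\infty(0,T;B^\sg)$ are at most
$C\|\bar U\|_{X_T}$, and they are Lipschitz functions of $\bar U$. Now $N_1$
is a sum of terms $\omega\,\pt\bar u$, and $N_2$ is a sum of terms
\[
\omega\,\pt\bar a,\qquad \omega\,\pt^2\bar u,\qquad
\pt(\omega\,\pt\bar u),\qquad \tilde\omega\,\pt(\omega\,\pt\bar u).
\]
By \eqref{prod}, the estimate \eqref{N} holds with $C\|\bar U\|_{X_T}$ in
place of $C_T\delta$. In the same way, on a small ball of $X_T$,
\[
\|N(\bar U_1)-N(\bar U_2)\|_{L^1(0,T;X)}
\le C_T\big(\|\bar U_1\|_{X_T}+\|\bar U_2\|_{X_T}\big)\|\bar U_1-\bar U_2\|_{X_T}.
\]
Proposition \ref{prop;KS} and the contraction principle give $\bar U$, and
Lemma \ref{lem;comp} gives $U$.

Suppose that another solution $\tilde U\in X_{T'}$ agrees with $U$ up to a
time $t_0<T'$. By continuity, $\tilde U(t_0+\cdot)$ has norm at most
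$2C_T\delta(T)$ in $X_\tau$ for small $\tau$. Since
$\tilde u\in L^1_tW^{1,\infty}$ vanishes on the boundary, it has a
bi-Lipschitz flow $\tilde\Phi$ starting at $t_0$. Composition with
$\tilde\Phi$ is bounded on $B^\sg$ by interpolation. We solve
\[
D\tilde\Phi=I+\int_{t_0}^t(D\tilde u\circ\tilde\Phi)D\tilde\Phi\,dt'
\]
in the Banach algebra $\R\oplus B^\sg$, and find that $\tilde\Phi-\id$ is small
in $B^{\sg+1}$. Thus $\tilde U\circ\tilde\Phi$ is a small solution of
\eqref{Lag} with datum $U(t_0)$. The same applies to $U$. The Lipschitz
estimate for $N$ shows that the two solutions agree beyond $t_0$.
\end{proof}

\subsection{Iteration in time}

\begin{prop}\label{prop;step}
There are $T_0\ge1$, $\Lambda\ge1$, $0<\delta_1\le\delta(T_0+1)$ and $C>0$
such that, if $\|U_0\|_X\le\delta_1$, then
\begin{gather}
\|U^\hi\|_{Y(0,T_0+1)}+\|\N u\|_{L^1(0,T_0+1;B^\sg)}
\le C\big(h(0)+\ell(0)\big),\label{step1}\\
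h(T)\le\frac12h(0)+C\ell(0)+C\int_0^T\ell\,dt
\qquad(T_0\le T\le T_0+1).\label{step2}
\end{gather}
\end{prop}

\begin{proof}
Let $T,\Lambda\ge1$ be arbitrary for the moment. In this proof every
dependence of a constant on $T$ or $\Lambda$ is displayed. Put
$\delta=\|U_0\|_X$ and $d=h(0)+\ell(0)$, and define
\[
V=JU_0-(0,e^{-x_n}Ju_0).
\]
The field $V\in W^{2,p}$ is independent of time, its velocity vanishes on the
boundary, and
\begin{equation}\label{V}
\|\N V\|_{W^{1,p}}+\|V-JU_0\|_{W^{2,p}}+\|\cA V\|_X\le C\ell(0).
\end{equation}
The difference $W=\bar U-V$ solves \eqref{LS} with $R=N(\bar U)-\cA V$, and
$\|W(0)\|_X\le Cd$. By \eqref{N},
\[
\|N(\bar U)\|_{L^1(0,T;X)}\le C_T\delta\big(\|W\|_{X_T}+\ell(0)\big).
\]
For small $\delta$, Proposition \ref{prop;KS} therefore gives
\begin{equation}\label{W}
\|W\|_{X_T}\le C_Td,\qquad\|N(\bar U)\|_{L^1(0,T;X)}\le C_T\delta d .
\end{equation}
Since $\N u=(\N_\Phi\bar u)\circ\Phi^{-1}$, this proves the bound for $\N u$ in
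\eqref{step1}. Next,
\[
U^\hi=(I-J)\big[V+(V\circ\Phi^{-1}-V)\big]+(I-J)(W\circ\Phi^{-1}).
\]
By \eqref{J}, \eqref{comp1} and \eqref{V}, the first term is bounded in
$W^{1,p}$ by $C\ell(0)$. Together with \eqref{interp} and \eqref{W}, this
proves \eqref{step1}. It also gives $h(T)\le C\|W(T)\|_X+C\ell(0)$.

We apply Proposition \ref{prop;damp} to $W$ and use
$\|W\|_p\le\|JW\|_p+C\Lambda^{-\sg}\|W\|_{B^\sg}$. The result is
\begin{equation}\label{h}
h(T)\le\big(Ce^{-cT}+C_T\Lambda^{-\sg}+C_T\delta\big)d+C_T\ell(0)
+C\int_0^T\|JW\|_p\,dt .
\end{equation}
It remains to bound $JW$. Since $J$ commutes with derivatives,
\[
JW(t)=(I-J)JU_0+J(JU_0-V)
+\int_0^t\big(JN(\bar U)-\cA JU+\cA J(U-\bar U)\big)d\tau .
\]
The first two terms are bounded in $L^p$ by $C\ell(0)$, and
$\|\cA JU\|_p\le C\ell$. Applying \eqref{comp2} to $V$ and to $W$, we get
\[
\|\cA J(U-\bar U)\|_p\le C_\Lambda\|U-\bar U\|_p
\le C_{T,\Lambda}\,\delta^\sg\big(\ell(0)+\|W\|_{B^\sg}\big).
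\]
With \eqref{W}, we conclude that
\[
\|JW(t)\|_p\le C\ell(0)+C\int_0^T\ell\,d\tau+C_{T,\Lambda}\,\delta^\sg d
\qquad(0\le t\le T).
\]
After this is inserted in \eqref{h}, the coefficient of $d$ is at most
$Ce^{-cT}+C_T\Lambda^{-\sg}+C_{T,\Lambda}\delta^\sg$. We choose $T_0$, then
$\Lambda$, and then $\delta_1$, so that it is at most $1/2$ for all
$T\in[T_0,T_0+1]$.
\end{proof}

From now on $T_0$, $\Lambda$ and $\delta_1$ are fixed, and constants may
depend on them. We call a solution $U\in X_T$ {\it admissible} if
$\|U(t)\|_X\le\delta_1$ on $[0,T]$.

\begin{cor}\label{cor;high}
Every admissible solution satisfies, with $C$ independent of $T$,
\[
\|U^\hi\|_{Y(0,T)}
+\Big(\sum_{0\le k\le T-1}\|\N u\|^2_{L^1(k,k+1;B^\sg)}\Big)^{1/2}
\le C\big(\|U_0\|_X+\|\ell\|_{L^2(0,T)}\big).
\]
\end{cor}

\begin{proof}
Let $t_0=0$. As long as $t_i+T_0+1\le T$, let $t_{i+1}$ be a minimum point of
$\ell$ on $[t_i+T_0,t_i+T_0+1]$. These windows do not overlap, so
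$\sum_{i\ge1}\ell(t_i)^2\le\|\ell\|^2_{L^2(0,T)}$. Also
$h(0)+\ell(0)\le C\|U_0\|_X$.

By uniqueness, Proposition \ref{prop;step} applies with the initial time
$t_i$. Hence
\[
h(t_{i+1})\le\tfrac12h(t_i)+C\ell(t_i)+C\|\ell\|_{L^2(t_i,t_{i+1})} .
\]
Taking the square sum over $i$ and absorbing the first term on the right, we
obtain
\[
\sum_i\big(h(t_i)+\ell(t_i)\big)^2
\le C\big(\|U_0\|_X+\|\ell\|_{L^2(0,T)}\big)^2 .
\]
The intervals $[t_i,t_i+T_0+1]$ cover $[0,T]$. The claim follows by summing
the squares of \eqref{step1} over these intervals.
\end{proof}

\section{The low frequency estimate}

In terms of the momentum $m=\rho u$, the system \eqref{CNS} is
\begin{equation}\label{cons}
\pt_ta+\dv m=0,\qquad \pt_tm-L(m-G)+\N a=-\dv F,
\end{equation}
where
\[
G=au,\qquad F=\rho u\otimes u+\big(P(1+a)-P(1)-a\big)I .
\]
We estimate $U^\lo$ by duality, so that no derivative falls on $F$ or $G$.

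\subsection{The dual problem}
Consider
\begin{equation}\label{dual}
\pt_tb+\dv v=f,\quad \pt_tv-Lv+\N b=g,\quad v|_{x_n=0}=0,\quad
(b,v)|_{t=0}=(b_0,v_0).
\end{equation}
The data are real and lie in $\cS_0$, with $v_0|_{x_n=0}=0$. The sources are
finite sums of continuous functions of $t$ times elements of $\cS_0$.

The Dirichlet Lam\'e operator has maximal $L^2(0,T;L^q)$-regularity for
$1<q<\infty$ and $T<\infty$ \cite{DHP}. Substituting
$b=b_0+\int_0^t(f-\dv v)\,d\tau$ turns \eqref{dual} into a Volterra
perturbation of the Lam\'e system. Iteration gives a unique solution with
\[
b\in H^1(0,T;W^{1,q}),\qquad v\in H^1(0,T;L^q)\cap L^2(0,T;W^{2,q}),
\]
simultaneously for $q=2$ and $q=p'$. By uniqueness, the solution operator
commutes with tangential Fourier multipliers.

The next lemma is a form of the Matsumura--Nishida estimate \cite{MN}.

\begin{lem}\label{lem;MN}
Let the data and the sources in \eqref{dual} have tangential spectrum in
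$\{\ka\le\Lambda\}$. Suppose that
\begin{equation}\label{beta}
\|f\|_{H^1}+\|g\|_2\le\beta(t),\qquad
|\la f,b\ra+\la g,v\ra|\le\beta(t)\|\N(b,v)\|_2 .
\end{equation}
Then, with $C$ independent of $T$,
\[
\sup_{t\le T}\|(b,v)\|_{H^1}^2+\int_0^T\big(\|\N v\|_2^2+\|Lv\|_2^2\big)dt
\le C\|(b_0,v_0)\|_{H^1}^2+C\int_0^T\beta^2dt .
\]
\end{lem}

\begin{proof}
Let $D(v)=\mu\|\N v\|_2^2+\mu'\|\dv v\|_2^2$. On $H^1_0$ we have
$D(v)\ge\min(\mu,\nu)\|\N v\|_2^2$. Testing \eqref{dual} with $(b,v)$ gives
\begin{equation}\label{e1}
\frac d{dt}\|(b,v)\|_2^2+2D(v)\le2\beta\|\N(b,v)\|_2 .
\end{equation}
Next we test the second equation with $\pt_tv$ and use
\[
\la\N b,\pt_tv\ra=-\frac d{dt}\la b,\dv v\ra+\la f-\dv v,\dv v\ra .
\]
This gives
\begin{equation}\label{e2}
\frac d{dt}\big(D(v)-2\la b,\dv v\ra\big)+\|\pt_tv\|_2^2
\le C\big(\beta^2+\|\N v\|_2^2\big).
\end{equation}
The first equation and the normal component of the second imply
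\[
\nu\pt_t\pt_nb+\pt_nb
=\nu\pt_nf+g_n-\pt_tv_n+\mu(\Delta'v_n-\pt_n\N'\cdot v').
\]
Tangential derivatives are bounded operators on the functions at hand. Hence
\begin{equation}\label{e3}
\nu\frac d{dt}\|\pt_nb\|_2^2+\|\pt_nb\|_2^2
\le C\big(\beta^2+\|\pt_tv\|_2^2+\|\N v\|_2^2\big).
\end{equation}

Put $\mathcal D^2=\|\N v\|_2^2+\|\pt_tv\|_2^2+\|\pt_nb\|_2^2$ and
$J_n\varphi(x)=\int\vartheta(y)\varphi(x',x_n+y)\,dy$. Then
\[
\|(I-J_n)\N'b\|_2\le C\|\pt_n\N'b\|_2\le C\mathcal D,\qquad
\|J_nLv\|_2\le C\|\N v\|_2 .
\]
Since $J_n\N b=J_n(g-\pt_tv+Lv)$, these inequalities control $\N'b$. The
equation then controls $Lv$, and so
\begin{equation}\label{e4}
\|\N b\|_2+\|Lv\|_2\le C(\beta+\mathcal D).
\end{equation}
For a large constant $K$, the functional
\[
\mathcal E=K^2\|(b,v)\|_2^2+K\big(D(v)-2\la b,\dv v\ra\big)+\nu\|\pt_nb\|_2^2
\]
is equivalent to $\|(b,v)\|_{H^1}^2$. By \eqref{e1}--\eqref{e4}, it satisfies
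$\mathcal E'+\mathcal D^2\le C\beta(\beta+\mathcal D)$. We integrate this
inequality and use \eqref{e4} once more.
\end{proof}

\subsection{The estimate in the tangential space}
Let $\|f\|_{E^k}=\sum_{|\alpha|\le k}\|\pt^\alpha f\|_E$, and define
\begin{align*}
\mathcal L(T)&=\|U^\lo\|_{L^\infty(0,T;E^2)}+\|\N U^\lo\|_{L^2(0,T;E^2)}
+\|e^{-x_n}u^\lo\|_{L^2(0,T;E)},\\
\mathcal N(T)&=\|(F,G)\|_{L^2(0,T;E+L^2)}+\|U\|^2_{L^\infty(0,T;X)} .
\end{align*}
For an admissible solution, $|F|+|G|\le C|U|^2\in L^2(0,T;L^2)$ by
\eqref{interp}. Hence $\mathcal N$ is finite and continuous, and
$\mathcal N(0+)=\|U_0\|_X^2$.

\begin{prop}\label{prop;low}
Every admissible solution satisfies
$\mathcal L(T)\le C(\delta_0+\mathcal N(T))$, with $C$ independent of $T$.
\end{prop}

\begin{proof}
Put $M=(-a,m)$ and fix $t\le T$. We test \eqref{cons} with a solution of
\eqref{dual} run backward in time. No boundary term occurs, because $u$, $m$
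and $v$ vanish on the boundary. We obtain
\begin{multline}\label{identity}
\la M(t),(b_0,v_0)\ra+\int_0^t\la M(t-\tau),(f,g)(\tau)\ra\,d\tau\\
=\la M(0),(b,v)(t)\ra
+\int_0^t\big(\la F(t-\tau),\N v(\tau)\ra-\la G(t-\tau),Lv(\tau)\ra\big)d\tau .
\end{multline}
This is justified by approximating $(b,v)$ with smooth functions. Indeed, $M$
and $G$ lie in $L^2(0,T;L^p)$, $F$ lies in $L^2(0,T;L^2)$, and
$M\in C([0,T];B^{\sg-1})$. The pair $(b,v)$ has the regularity stated after
\eqref{dual}, and in particular it is continuous with values in
$B^{1-\sg}_{p',1}$.

Let $\Theta\in\cS_0$ and write $\|\Theta\|_*=\||D'|^{-s}\Theta\|_2$, where
$|D'|$ is the multiplier $\ka$. The function $(\pt^\alpha J)^*\Theta$ belongs
to $\cS_0$, vanishes near the boundary, and has tangential spectrum in
$\{\ka\le\Lambda\}$. The operator $(\pt^\alpha J)^*$ is bounded from $L^2$ to
$H^1$. We make three choices in \eqref{dual}. In the last two, $\Theta$
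depends on time.
\begin{itemize}
\item[(a)] $(b_0,v_0)=(\pt^\alpha J)^*\Theta$ with $|\alpha|\le2$, and zero
sources.
\item[(b)] Zero data, and $(f,g)=(\pt^\alpha J)^*\Theta$ with
$1\le|\alpha|\le3$.
\item[(c)] Zero data, $f=0$, and $g=J^*(e^{-x_n}\Theta)$.
\end{itemize}

We apply Lemma \ref{lem;MN} to $|D'|^{-s}(b,v)$. In cases (b) and (c),
condition \eqref{beta} holds with $\beta=C\|\Theta\|_*$. In case (b) this
follows from $\|\pt^\alpha J\varphi\|_2\le C\|\N\varphi\|_2$. In case (c) it
follows from $\|e^{-x_n}J\varphi\|_2\le C\|\pt_n\varphi\|_2$ for
$\varphi\in H^1_0$, which is a consequence of
$\|\varphi(\cdot,y)\|_{L^2}\le y^{1/2}\|\pt_n\varphi\|_2$.

On functions with tangential spectrum in $\{\ka\le\Lambda\}$ we have
$\|\cdot\|_2\le\Lambda^s\|\cdot\|_*$. Also $v(t)\in H^1_0$, and
Lemma \ref{lem;H-1} gives $\|m(0)\|_{E+H^{-1}}\le C\delta_0$. The right-hand
side of \eqref{identity} is therefore at most $C(\delta_0+\mathcal N(T))$
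times $\|\Theta\|_*$ in case (a), and times
$(\int_0^t\|\Theta\|_*^2d\tau)^{1/2}$ in cases (b) and (c).

A function in $L^p$ whose pairing with $\cS_0$ is bounded by $A\|\cdot\|_*$
belongs to $E$ and has norm at most $A$. To see this, represent the functional
by an element of $E$. The difference has tangential spectrum in $\{0\}$, and
it vanishes by integrability in $x'$. The same argument applies with $L^2$ in
time. Thus the required bound holds for $J(a,m)$ in place of $JU$.

Finally, $JU=J(a,m)-(0,JG)$. By Lemma \ref{lem;H-1} and the mapping properties
of $J$,
\[
\|JG\|_{L^\infty(0,T;E^2)}+\|JG\|_{L^2(0,T;E^3)}\le C\mathcal N(T).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm;main}}

\begin{lem}\label{lem;E}
For $f,g\in E^1$,
\begin{equation}\label{bil}
\|fg\|_E\le C\big(\|f\|_E\|\N f\|_E\|g\|_E\|\N g\|_E\big)^{1/2}.
\end{equation}
If $f$ has tangential spectrum in $\{\ka\le2\Lambda\}$ and
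$2(n-1)\le q\le\infty$, then
\begin{equation}\label{bern}
\|f\|_q\le C\|f\|_E^{\frac12+\frac1q}\|\pt_nf\|_E^{\frac12-\frac1q}.
\end{equation}
\end{lem}

\begin{proof}
For functions on the half-line with values in a Hilbert space,
\begin{equation}\label{GN}
\|\varphi\|_{L^q}\le C\|\varphi\|_{L^2}^{\frac12+\frac1q}
\|\varphi'\|_{L^2}^{\frac12-\frac1q}\qquad(2\le q\le\infty).
\end{equation}
The embedding $\dot H^s(\R^{n-1})\subset L^{2(n-1)}(\R^{n-1})$, Bernstein's
inequality and \eqref{GN} give \eqref{bern}.

In $\R^{n-1}$, multiplication maps $\dot H^{s+1/4}\times\dot H^{s+1/4}$ to
$\dot H^s$ (see \cite{BCD}). So \eqref{bil} follows from H\"older's inequality
in $x_n$ and the estimate
\[
\|f\|^2_{L^4(\R_+;\dot H^{s+1/4})}
\le C\int\ka^{2s+\frac12}\|\widehat f\|_{L^2(\R_+)}^{3/2}
\|\pt_n\widehat f\|_{L^2(\R_+)}^{1/2}\,d\xi'
\le C\|f\|_E\|\N'f\|_E^{1/2}\|\pt_nf\|_E^{1/2}.
\]
Here we used Minkowski's inequality, \eqref{GN} and H\"older's inequality.
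\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;main}]
Let $U\in X_T$ be admissible, and put
$\mathcal M(T)=\mathcal L(T)+\|U^\hi\|_{Y(0,T)}$. All constants below are
independent of $T$. Since $p\ge2(n-1)$, the inequality \eqref{bern} gives
\begin{equation}\label{ell}
\|\ell\|_{L^2(0,T)}+\|U^\lo\|_{L^\infty(0,T;W^{1,p}\cap L^4)}\le C\mathcal L(T).
\end{equation}
Corollary \ref{cor;high} and Proposition \ref{prop;low} then imply
\begin{equation}\label{boot1}
\mathcal M(T)\le C\big(\delta_0+\mathcal N(T)\big).
\end{equation}

We next bound $\mathcal N$ by $\mathcal M$. The quadratic part of $F$ is
$F_2(U)=u\otimes u+\frac12P''(1)a^2I$, and $|F-F_2(U)|\le C|a||U|^2$. For an
admissible solution $a$ and $U^\lo$ are uniformly bounded. Hence
\[
|F-F_2(U^\lo)|+|G-a^\lo u^\lo|
\le C\big(|U^\lo||U^\hi|+|U^\hi|^2+|U^\lo|^3\big).
\]
By \eqref{bil} and the Leibniz rule,
$\|U^\lo\otimes U^\lo\|_{L^2(0,T;E^1)}\le C\mathcal L(T)^2$. This controls
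$F_2(U^\lo)$ and $a^\lo u^\lo$ in $L^2(0,T;E)$. By \eqref{bern}, it also
controls $|U^\lo|^2$ in $L^2(0,T;L^4)$. The norm of the remainder in
$L^2(0,T;L^2)$ is at most a constant times
\[
\|U^\lo\|_{L^\infty_tL^4}\Big(\|U^\hi\|_{L^2_tL^4}
+\big\||U^\lo|^2\big\|_{L^2_tL^4}\Big)+\|U^\hi\|_{L^4_tL^4}^2 .
\]
Using \eqref{ell} and $B^\sg\subset L^4$, we arrive at
\begin{equation}\label{boot2}
\mathcal N(T)\le C\big(\mathcal M(T)^2+\mathcal M(T)^3\big).
\end{equation}

The function $\mathcal N$ is continuous and $\mathcal N(0+)\le\delta_0^2$. If
$c_0$ is small, \eqref{boot1}, \eqref{boot2} and a continuity argument give
\[
\mathcal N(T)\le C\delta_0^2,\qquad\mathcal M(T)\le C\delta_0
\]
for every admissible solution. In particular $\|U(T)\|_X\le C\delta_0$.
Lemma \ref{lem;local} then continues $U$ to $[0,T+1]$, and the continuation is
admissible if $c_0$ is small. The same lemma provides an admissible solution
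on $[0,1]$. By induction the solution is global, and by Lemma \ref{lem;local}
it is unique. The estimates \eqref{est1} and \eqref{est2} follow from the
bound on $\mathcal M$, \eqref{ell} and Corollary \ref{cor;high}.

To prove the decay, note that $\|U\|_X\le C(h+\ell+\|U^\lo\|_p)$. The
functions $h$ and $\ell$ lie in $L^2(\R_+)\cap L^\infty(\R_+)$. By
\eqref{bern}, $\|U^\lo\|_p$ lies in $L^r(\R_+)$ for $r=4p/(p-2)$. Hence
$\|U\|_X\in L^r(\R_+)$. Lemma \ref{lem;local} gives
\[
\|U(t)\|_X^r\le C\int_{t-1}^t\|U\|_X^r\,d\tau,
\]
and the right-hand side tends to zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor;main}]
In $\R^n$ we have
\[
\dot B^s_{2,1}\subset\dot H^s\subset L^2(\R_{x_n};\dot H^s(\R^{n-1})),\qquad
\dot B^s_{2,1}\subset\dot B^{\sg-1}_{p,1}\subset B^{\sg-1}_{p,1}.
\]
These embeddings pass to restrictions. Applying them to $a_0$, $\N a_0$ and
$u_0$, and using \eqref{prod}, we obtain \eqref{small}.
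\end{proof}

\section{Failure of the time global $L^1$-estimate}

The counterexample is a sound wave of length $\ep^{-1}$ that travels almost
parallel to the wall. It produces a viscous layer of thickness $\ep^{-1/2}$.
Such acoustic layers are known from the low Mach number limit \cite{DGLM}. In
the terminology of \cite{OS}, the layer is the heat boundary potential in the
time-dominated region. The frequencies are localized as in Knapp's example.

\begin{proof}[Proof of Theorem \ref{thm;fail}]
{\it Step 1: reduction to the linear problem.} Fix $T$ and $u_0$, and let
$U_\eta$ be the solution with data $(0,\eta u_0)$. By \eqref{N},
$\eta^{-1}\bar U_\eta$ converges in $X_T$ to $e^{-t\cA}(0,u_0)$ as $\eta\to0$.
By \eqref{comp2}, $\eta^{-1}U_\eta$ has the same limit in $L^1(0,T;L^p)$.
Lower semicontinuity and Fatou's lemma show that \eqref{false1} or
\eqref{false2} would imply the same estimate for the linear problem. Taking
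real and imaginary parts, we would also have it for complex data.

On $L^2$, the operator $\cA$ with the domain
$\{(a,u)\in L^2\times H^1_0;\ \N a-Lu\in L^2\}$ is maximal accretive by the
Lax--Milgram theorem. For data in $\cS_0$, its contraction semigroup gives the
same solution as Proposition \ref{prop;KS}. Indeed, both solutions satisfy
\eqref{identity} with $m=u$ and $F=G=0$, for all sources $(f,g)$.

\smallskip
{\it Step 2: an explicit solution of the resolvent problem.} Let $\ep>0$ be
small. Choose $\varphi=\varphi(x')$ with $\|\varphi\|_{L^2}=1$ such that
$\widehat\varphi\ge0$ is smooth and supported in
\[
\ep\le\xi_1\le2\ep\qquad\text{and, if }n=3,\quad|\xi_2|\le\ep^{3/2}.
\]
For $n=2$ we rescale a fixed bump, so that
$\int\widehat\varphi\,d\xi_1\simeq\ep^{1/2}$. Define
\[
\lambda=\ep^2-i\xi_1,\qquad\zeta=\sqrt{\ka^2+\lambda/\mu},\qquad
\theta=\ka^2/\zeta .
\]
Here $|\arg\zeta|<\pi/4$. On the support of $\widehat\varphi$,
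\begin{equation}\label{sizes}
|\lambda|\simeq\ka\simeq\ep,\quad
\operatorname{Re}\zeta\simeq|\zeta|\simeq\ep^{1/2},\quad
\operatorname{Re}\theta\simeq|\theta|\simeq\ep^{3/2},\quad
|\lambda^2+\ka^2|\le C\ep^3 .
\end{equation}
Set
\[
\widehat{u^{(1)}}=\widehat\varphi\,\Big(\frac{\xi'}\ka,\frac{i\ka}\zeta\Big)e^{-\zeta x_n},
\qquad
\widehat{u^{(2)}}=\widehat\varphi\,\Big(\frac{\xi'}\ka,\frac{i\theta}\ka\Big)e^{-\theta x_n}.
\]
These two fields have the same trace. The first is divergence free and is
annihilated by $\lambda-\mu\Delta$. The second is a gradient, on which
$\Delta=\N\dv$ acts as the multiplier $\theta^2-\ka^2$.

Define $U^*=(a^*,u^*)$ by $u^*=u^{(1)}-u^{(2)}$ and
$\widehat{a^*}=\lambda^{-1}\widehat{\dv u^{(2)}}$. Then $u^*|_{x_n=0}=0$ and
\[
(\ep^2-\pt_1+\cA)U^*=(0,u_0),\qquad
\widehat{u_0}\equiv-\Big(\frac{\lambda^2+\ka^2-\theta^2}\lambda
+\nu(\ka^2-\theta^2)\Big)\widehat{u^{(2)}} .
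\]
By \eqref{sizes}, the factor in parentheses is $O(\ep^2)$. Hence
$\|u_0\|_2\le C\ep^{5/4}$ and $\|\N u_0\|_2\le C\ep^{9/4}$. The even extension
of $u_0$ lies in $H^1(\R^n)$ and has spectrum in $|\xi|\ge\ep$. Since $s<1$,
\begin{equation}\label{data}
\|u_0\|_{\dot B^s_{2,1}(\R^n_+)}
\le C\sum_{2^{k+1}\ge\ep}2^{(s-1)k}\|\N u_0\|_2\le C\ep^{s+5/4}.
\end{equation}

\smallskip
{\it Step 3: lower bounds.} Let $(a,u)(t)=e^{-t\cA}(0,u_0)$. The semigroup is
bounded on $L^2$ and commutes with tangential translations. Therefore
\[
u^*(x)=\int_0^\infty e^{-\ep^2t}u(t,x+te_1)\,dt .
\]
Minkowski's inequality and \eqref{sizes} give
\[
\int_0^\infty\|\pt_n^2u\|_E\,dt\ge\|\pt_n^2u^*\|_E
\ge\ep^s\big(c\ep^{3/4}-C\ep^{9/4}\big).
\]
By \eqref{data}, the constant in \eqref{false1} would be at least
$c\ep^{-1/2}$. For $n=2$ we also have
\[
\int_0^\infty\|\N u\|_\infty\,dt\ge|\pt_2u_1^*(0)|
\ge c\int\operatorname{Re}(\zeta-\theta)\,\widehat\varphi\,d\xi_1\ge c\ep .
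\]
So the constant in \eqref{false2} would be at least $c\ep^{-1/4}$. Letting
$\ep\to0$ proves the theorem.
\end{proof}

\section{Concluding remarks}

The restriction to $n=2,3$ comes from two conditions. The low frequency part
belongs to $L^p$ when $p\ge2(n-1)$, and the product of two high frequency
parts belongs to $L^2$ when $p\le4$. Dimensions $n\ge4$, and the exponents
$4<p<6$ for $n=3$, are not covered here.

The flat boundary is used in the formula for $\cT$ and in the commutation of
$|D'|^{-s}$ with the dual problem. The second use disappears for $n=2$, where
$s=0$. A three-dimensional exterior domain would require a substitute for the
space $E$.

\end{document}
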